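\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ph}{\widehat{\mathcal P}}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Sabs}{S_{\mathrm{abs}}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\eps}{\varepsilon}
\newcommand{\us}{\underline s}
\newcommand{\os}{\overline s}
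\newcommand{\dd}{\mathrm d}

\begin{document}
\title{Large deviations for Markov chains on arbitrary state spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every Markov chain, on any measurable space and with any initial distribution, satisfies the level-2 and level-3 weak large deviation principles in the $\tau$-topology, in a local form that determines the rate function. This function is the Donsker--Varadhan entropy on an explicit set of admissible measures, and is infinite elsewhere. The result carries over to the weak topology for all strong Feller chains, but not for all Feller chains. We also give a necessary and sufficient condition for the level-3 principle to be full.
\end{abstract}

\section{Introduction}
Let $X=(X_n)_{n\geq1}$ be a Markov chain with kernel $p$ and initial distribution $\beta$ on a measurable space $(S,\mathcal S)$. We write $\PP_x$ for the law of the chain started at $x$, $\PP_\alpha=\int\alpha(\dd x)\PP_x$ for a finite measure $\alpha$, and $\PP=\PP_\beta$. With $T$ the shift on $S^\infty:=S^\N$, our objects of study are
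\[
A_nf=\frac1n\sum_{i=1}^nf(X_i),\qquad
L_n^{(k)}=\frac1n\sum_{i=1}^n\delta_{(X_i,\dots,X_{i+k-1})},\qquad
L_n^{(\infty)}=\frac1n\sum_{i=0}^{n-1}\delta_{T^iX}.
\]
Large deviation principles (LDPs) for $A_nf$, $L_n^{(1)}$ and $L_n^{(\infty)}$ are said to be of level 1, 2 and 3.

The theory begun by Donsker and Varadhan \cite{DV3,DV4} relies on irreducibility for its lower bounds. For irreducible chains these bounds are now known in great generality \cite{dA90,dAN,Wu,LW,dA22}. Reducible chains were first treated on countable spaces. After work of de La Fortelle and Fayolle \cite{FF}, the weak LDP was obtained there by Jiang and Wu \cite{JW}; see also \cite{RS}. Daures \cite{D25} gave a subadditive proof for all $k\leq\infty$ and identified the rate functions, assuming only that $S$ is countable and discrete.

The furthest extension we know of is \cite{D26}. It proves the level-2 weak LDP on $\R^d$, for kernels with a Lebesgue density, under four assumptions on the density and on the communicating classes. The rate function is not computed there, and it is conjectured to be the Donsker--Varadhan entropy on the admissible measures.

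This paper contains three results.

The first removes the one hypothesis of \cite{D25}. In the $\tau$-topology, which on a discrete space is the topology used in \cite{D25}, the weak LDP holds for \emph{every} Markov chain, with an explicit rate function (Theorem~\ref{thm:main}). No topology on $S$, reference measure or communicating class is needed.

The second concerns the weak topology, where some hypothesis is unavoidable: the weak LDP fails for a Feller chain on a countable compact space (Example~\ref{ex:feller}). We prove it under a local condition satisfied by all strong Feller chains (Theorem~\ref{thm:weak}). This contains the weak LDP of \cite{D26} and settles the conjecture made there.

The third decides when the LDP is full. Known counterexamples \cite{BJV,BD} suggest that, without exponential tightness, this depends on fine features of the chain, as noted in \cite{D25}. For $2\leq k\leq\infty$ the answer is in fact simple. Apart from initial states that are absorbing, exponential tightness is necessary, even if the rate function is not required to be good (Theorem~\ref{thm:full}).

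Several of our tools are classical. Tilting the chain and applying the ergodic theorem goes back to \cite{DV3,DV4}, and treating a nonergodic measure by concatenating blocks is standard; see \cite{FO}. Arranging the blocks in order of reachability is the idea behind the countable case, and we borrow the word \emph{stitching} from \cite{D25}. The use of finitely additive measures for upper bounds is also well known; see \cite{Wu} and \cite[Section~6.2]{DZ}. The new ingredient is a stitching argument without states or small sets. We order measures by absolute continuity, and construct backwards, from the last block to the first, the sets from which each block may start.

Section~\ref{sec:main} proves the weak LDP in the $\tau$-topology, using an entropy identity established in Section~\ref{sec:id}. Section~\ref{sec:weak} treats the weak topology and Section~\ref{sec:full} the full LDP. The appendices contain a comparison with \cite{D25,D26} and some examples.

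\subsection{Definitions and main results}
For finite $k$, let $\Bc_k$ be the space of bounded measurable functions on $S^k$. Let $\Bc_\infty=\bigcup_k\Bc_k$, viewed as a space of functions on $S^\infty$. We write $\Pc(S^k)$ for the probability measures on $S^k$, $\mu^{(j)}$ for the marginal of $\mu$ on the first $j$ coordinates, and $\langle\mu,V\rangle=\int V\dd\mu$. The \emph{$\tau$-topology} on $\Pc(S^k)$ is generated by the \emph{basic sets}
\[
\Uc=\{\nu\ |\ |\langle\nu,V_i\rangle-a_i|<\eps,\ 1\leq i\leq d\},\qquad V_i\in\Bc_k,\ a_i\in\R,\ \eps>0 .
\]
When $S$ is separable and metrizable, and $\mathcal S$ is its Borel $\sigma$-algebra, allowing only continuous $V_i$ gives the usual \emph{weak topology}.

\begin{definition}
The Ruelle--Lanford functions of $(L_n^{(k)})$ are
\[
\us(\mu)=\inf_{\Uc\ni\mu}\liminf_{n\to\infty}\frac1n\log\PP(L_n^{(k)}\in\Uc),\qquad
\os(\mu)=\inf_{\Uc\ni\mu}\limsup_{n\to\infty}\frac1n\log\PP(L_n^{(k)}\in\Uc),
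\]
where $\Uc$ ranges over basic sets. For the weak topology we write $\us_w,\os_w$. The \emph{local LDP} holds with rate function $I$ if both functions equal $-I$. The \emph{weak} (resp.\ \emph{full}) LDP holds with a lower semicontinuous $I\geq0$ if
\[
\liminf_{n\to\infty}\frac1n\log\PP(L_n^{(k)}\in\mathcal O)\geq-\inf_{\mathcal O}I,\qquad
\limsup_{n\to\infty}\frac1n\log\PP(L_n^{(k)}\in\Fc)\leq-\inf_{\Fc}I
\]
for all open $\mathcal O$ and all compact (resp.\ closed) $\Fc$. If the events are not measurable, we use inner probability on the left and outer probability on the right. A rate function is \emph{good} if its level sets are compact.
\end{definition}

The local LDP implies the weak LDP, by a finite covering argument. It also shows that $I$ is optimal: any function $I'$ for which the lower bound holds satisfies $I'\geq I$.

Let $G=\sum_{n\geq0}2^{-n-1}p^n$. For finite measures $\alpha,\gamma$ on $S$, we write
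\[
\alpha\leadsto\gamma\quad\text{if}\quad\gamma\ll\alpha G .
\]
This relation depends only on the null sets of $\alpha$ and $\gamma$. It is transitive because $\alpha G^2\ll\alpha G$.

\begin{definition}[Admissibility]\label{def:adm}
A measure $\mu\in\Pc(S)$ is \emph{admissible} if $\beta\leadsto\mu$ and if, for all $A,B\in\mathcal S$, we have $\mu|_A\leadsto\mu|_B$ or $\mu|_B\leadsto\mu|_A$. We let $\Ac^{(k)}$ be the set of $\mu\in\Pc(S^k)$ such that $\mu^{(1)}$ is admissible.
\end{definition}

For $2\leq k<\infty$, a measure $\mu\in\Pc(S^k)$ is \emph{balanced} if its marginals on the first and on the last $k-1$ coordinates agree. With $H$ the relative entropy, we set $R^{(k)}(\mu)=H(\mu\,|\,\mu^{(k-1)}\otimes p)$ if $\mu$ is balanced, and $R^{(k)}(\mu)=\infty$ otherwise. We also set $R^{(1)}(\mu)=\inf\{R^{(2)}(\nu)\ |\ \nu^{(1)}=\mu\}$. For $1\leq k<\infty$, let $P_ku(x_1,\dots,x_k)=\int p(x_k,\dd y)u(x_2,\dots,x_k,y)$ and
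\begin{gather*}
J^{(k)}(\mu)=\sup_{V\in\Bc_k}\langle\mu,V-\log P_ke^V\rangle,\\
\Lambda^{(k)}(V)=\limsup_{n\to\infty}\frac1n\log\mathbb E\big[e^{n\langle L_n^{(k)},V\rangle}\big],\qquad
(\Lambda^{(k)})^*(\mu)=\sup_{V\in\Bc_k}\big(\langle\mu,V\rangle-\Lambda^{(k)}(V)\big).
\end{gather*}
Thus $J^{(k)}$ is the Donsker--Varadhan entropy. We define $R^{(\infty)}(\mu)=\sup_{k<\infty}R^{(k)}(\mu^{(k)})$, and $J^{(\infty)}$ and $(\Lambda^{(\infty)})^*$ in the same way.

\begin{theorem}[Weak LDP for every Markov chain]\label{thm:main}
Let $(S,\mathcal S)$, $p$ and $\beta$ be arbitrary, and let $1\leq k\leq\infty$. In the $\tau$-topology, $(L_n^{(k)})$ satisfies the local LDP, hence the weak LDP, with rate function
\[
I^{(k)}(\mu)=\begin{cases}(\Lambda^{(k)})^*(\mu)=J^{(k)}(\mu)=R^{(k)}(\mu)&\text{if }\mu\in\Ac^{(k)},\\ \infty&\text{otherwise.}\end{cases}
\]
\end{theorem}

At level 1 the weak LDP can fail even on a countable space \cite{BD,D25}. Our proof nevertheless gives a lower bound for all chains and all observables. For irreducible chains, bounds of this kind are in \cite{dAN,LW}.

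\begin{corollary}[Level-1 lower bound]\label{cor:one}
Let $f$ be a measurable map from $S$ to a separable Banach space, and let $U$ be an open subset of that space. Then
\[
\liminf_{n\to\infty}\frac1n\log\PP(A_nf\in U)\geq-\inf\big\{I^{(1)}(\mu)\ \big|\ \langle\mu,\|f\|\rangle<\infty,\ \langle\mu,f\rangle\in U\big\}.
\]
\end{corollary}

Now let $S$ be separable and metrizable. We consider the following condition on a Borel set $O\subseteq S$.
\begin{itemize}
\item[\bf(L)] Each point of $O$ has an open neighborhood $U$ and an integer $m\geq1$ such that $p^m(x_j,A_j)\to0$ whenever $(x_j)$ converges to a point of $O$ and $A_j\subseteq U$ are Borel sets with $A_j\downarrow\emptyset$.
\end{itemize}

\begin{theorem}[Weak topology]\label{thm:weak}
Assume {\bf(L)} on $O$, and let $1\leq k\leq\infty$. Then $\us_w(\mu)=\os_w(\mu)=-I^{(k)}(\mu)$ for every $\mu\in\Pc(S^k)$ with $\mu^{(1)}(O)=1$. In particular, if {\bf(L)} holds on $S$, then the local and weak LDPs hold in the weak topology with rate function $I^{(k)}$.
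\end{theorem}

\begin{corollary}\label{cor:weak}
Condition {\bf(L)} holds on $S$ if some power of $p$ is strong Feller. It also holds if $S=\R^d$ and $p(x,\dd y)=\rho(x,y)\dd y$, with $\rho$ either locally bounded or lower semicontinuous. Moreover, under the assumptions of the main theorem of \cite{D26}, the rate function of that theorem is $I^{(1)}$, and it equals $J^{(1)}$ on the measures called admissible in \cite{D26}.
\end{corollary}

To state the last result, we introduce a condition on a finite measure $\alpha$ on $S$.
\begin{itemize}
\item[\bf(E)] For all measurable $A_j\downarrow\emptyset$ and all $\eps>0$, $\displaystyle\lim_{j\to\infty}\limsup_{n\to\infty}\frac1n\log\PP_\alpha\big(L_n^{(1)}(A_j)\geq\eps\big)=-\infty$.
\end{itemize}

\begin{theorem}[Full LDP]\label{thm:full}
Give $\Pc(S^k)$ either the $\tau$-topology or, if $S$ is separable and metrizable and {\bf(L)} holds on $S$, the weak topology.
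\begin{enumerate}
\item Let $1\leq k\leq\infty$. Then $(L_n^{(k)})$ satisfies the full LDP with a good rate function if and only if $\beta$ satisfies {\bf(E)}.
\item Let $2\leq k\leq\infty$, and assume that $\mathcal S$ is generated by a countable family that separates points. Let $\Sabs=\{x\ |\ p(x,\{x\})=1\}$. Then $(L_n^{(k)})$ satisfies the full LDP, with a rate function that need not be good, if and only if $\beta|_{\Sabs}$ is carried by a countable set and $\beta|_{S\setminus\Sabs}$ satisfies {\bf(E)}.
\end{enumerate}
In both cases the full LDP then holds with rate function $I^{(k)}$.
\end{theorem}

Conditions like {\bf(E)} are known to govern upper bounds with good rate functions \cite{dA90,Wu,dA22}, so Part~1 is an expected consequence of Theorem~\ref{thm:main}. The main point is Part~2.

On a Polish space, a sequence satisfying the weak LDP satisfies the full LDP with a good rate function if and only if it is exponentially tight \cite[Lemma~1.2.18 and Exercise~4.1.10]{DZ}. Hence, for a strong Feller chain on a Polish space with $\beta(\Sabs)=0$, \emph{the full level-3 LDP is equivalent to exponential tightness}. This applies in particular on countable discrete spaces.

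Two limitations should be noted. Part~2 is false for $k=1$ (Example~\ref{ex:level2}), and we do not characterize the full level-2 LDP with a rate function that is not good. Also, {\bf(L)} is not necessary for a weak LDP in the weak topology, as the kernel $p(x,\cdot)=\delta_x$ on $[0,1]$ shows.

\section{Weak LDP by tilting and stitching}\label{sec:main}
\subsection{Ruelle--Lanford functions and proof of Theorem~\ref{thm:main}}
The theorem rests on an upper bound, a lower bound, and the identity $J^{(k)}=R^{(k)}$ of Proposition~\ref{prop:id}.

\begin{proposition}\label{prop:upper}
Let $k<\infty$ and $\mu\in\Pc(S^k)$. Then $J^{(k)}(\mu)\leq(\Lambda^{(k)})^*(\mu)\leq-\os(\mu)$. If $\mu\notin\Ac^{(k)}$, then $\os(\mu)=-\infty$.
\end{proposition}

\begin{proposition}\label{prop:lower}
Let $2\leq k<\infty$ and let $\mu\in\Ac^{(k)}$ satisfy $R^{(k)}(\mu)<\infty$. Let $F$ be a measurable map from $S^k$ to a separable Banach space with $\langle\mu,\|F\|\rangle<\infty$, and assume that $F$ is bounded if $k\geq3$. Then, for every $\eps_0>0$,
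\[
\liminf_{n\to\infty}\frac1n\log\PP\big(\|\langle L_n^{(k)},F\rangle-\langle\mu,F\rangle\|<\eps_0\big)\geq-R^{(k)}(\mu).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:one}]
Let $k<\infty$. If $\mu\notin\Ac^{(k)}$, Proposition~\ref{prop:upper} suffices, so let $\mu\in\Ac^{(k)}$. For $k\geq2$, Proposition~\ref{prop:lower} with $F=(V_1,\dots,V_d)$ gives $\us(\mu)\geq-R^{(k)}(\mu)$. For $k=1$, every $\nu\in\Pc(S^2)$ with $\nu^{(1)}=\mu$ lies in $\Ac^{(2)}$. We apply Proposition~\ref{prop:lower} to $\nu$ and $F(x,y)=f(x)$, and optimize over $\nu$. This gives Corollary~\ref{cor:one} and, with $f=(V_1,\dots,V_d)$, the bound $\us(\mu)\geq-R^{(1)}(\mu)$. By Propositions~\ref{prop:id} and~\ref{prop:upper},
\[
-\us(\mu)\leq R^{(k)}(\mu)=J^{(k)}(\mu)\leq(\Lambda^{(k)})^*(\mu)\leq-\os(\mu)\leq-\us(\mu),
\]
so all these quantities are equal.

A basic set of $\Pc(S^\infty)$ involves finitely many coordinates, and $L_n^{(k)}$ is a marginal of $L_n^{(\infty)}$. Hence $\us(\mu)=\inf_k\us(\mu^{(k)})$ and $\os(\mu)=\inf_k\os(\mu^{(k)})$ for $\mu\in\Pc(S^\infty)$. This proves the case $k=\infty$.
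\end{proof}

\subsection{The upper bound}
\begin{proof}[Proof of Proposition~\ref{prop:upper}]
The first claim is the classical argument. Let $V\in\Bc_k$, $W=V-\log P_ke^V$ and $Y_i=(X_i,\dots,X_{i+k-1})$. The sequence $\exp\big(V(Y_{n+1})+\sum_{i\leq n}W(Y_i)\big)$, $n\geq0$, is a martingale, so $\Lambda^{(k)}(W)\leq0$. This gives $J^{(k)}\leq(\Lambda^{(k)})^*$. Chebyshev's inequality, applied on the sets $\{\nu\ |\ |\langle\nu-\mu,V\rangle|<\eps\}$, gives $\os(\mu)\leq\Lambda^{(k)}(V)-\langle\mu,V\rangle$. Hence $(\Lambda^{(k)})^*\leq-\os$. We record for later use that
\begin{equation}\label{eq:dv}
\langle\mu,V-\log P_ke^V\rangle\leq-\os(\mu),\qquad V\in\Bc_k .
\end{equation}

Suppose now that $\lambda=\mu^{(1)}$ is not admissible. If $\beta\not\leadsto\lambda$, there is a set $A$ with $\lambda(A)>0$ that the chain almost surely never visits. Then $\{\nu\ |\ \nu^{(1)}(A)>0\}$ is a neighborhood of $\mu$ of probability zero for every $n$.

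Otherwise, there are $A,B$ such that neither of $\lambda|_A,\lambda|_B$ leads to the other. So there are $A'\subseteq A$ and $B'\subseteq B$, of positive $\lambda$-measure, with $\lambda|_AG(B')=\lambda|_BG(A')=0$. The sets
\[
A''=\{x\in A'\ |\ G(x,B')=0\},\qquad B''=\{x\in B'\ |\ G(x,A')=0\}
\]
still have positive $\lambda$-measure. By the Markov property, $\PP(X_i\in A'',X_j\in B'')=0$ for all $i,j$. Thus $\{\nu\ |\ \nu^{(1)}(A'')>0,\ \nu^{(1)}(B'')>0\}$ is a neighborhood of $\mu$ of probability zero for every $n$.
\end{proof}

\subsection{The tilted process}\label{sec:tilt}
For the rest of this section, $k$, $\mu$ and $F$ are as in Proposition~\ref{prop:lower}, and $R=R^{(k)}(\mu)$.

The measure $\mu$ is balanced and $\mu\ll\mu^{(k-1)}\otimes p$. Taking marginals on the last $j$ coordinates gives $\mu^{(j)}\ll\mu^{(j-1)}\otimes p$ for $2\leq j\leq k$. Let $g_j$ be a finite nonnegative version of the density. We have $\int g_j(u,y)p(u_{j-1},\dd y)=1$ for $\mu^{(j-1)}$-almost every $u$, and we reset $g_j(u,\cdot)=1$ for the remaining $u$.

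By the Ionescu-Tulcea theorem, there is a kernel $(\QQ_x)_{x\in S}$ to $S^\infty$ under which $X_1=x$ and, given $X_1,\dots,X_l$, the variable $X_{l+1}$ has law
\[
g_j(X_{l-j+2},\dots,X_l,y)\,p(X_l,\dd y),\qquad j=\min(l+1,k).
\]
On $\sigma(X_1,\dots,X_{m+1})$ we have $\dd\QQ_x=Z_m\,\dd\PP_x$, where $Z_m$ is the product of the first $m$ of these densities. Under $\QQ=\int\mu^{(1)}(\dd x)\QQ_x$, the vector $(X_1,\dots,X_k)$ has law $\mu$. Since $\mu$ is balanced, $\QQ$ is stationary. It need not be ergodic.

Let $\Sigma_m=\sum_{i=1}^{m-k+2}F(X_i,\dots,X_{i+k-1})$, which depends only on $X_1,\dots,X_{m+1}$. Cutting a path at time $m+1$ destroys at most $k-2$ terms, so
\begin{equation}\label{eq:add}
\|\Sigma_{m+l}-\Sigma_m-\Sigma_l\circ T^m\|\leq C,
\end{equation}
where $C=0$ if $k=2$ and $C=(k-2)\sup\|F\|$ otherwise.

The function $\log g_k$ is $\mu$-integrable, with integral $R$. Birkhoff's theorem, which extends to Bochner integrable maps by approximation with simple functions, gives
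\begin{equation}\label{eq:birk}
\frac{\Sigma_m}m\to\bar F,\quad\frac{\log Z_m}m\to\bar h\quad\QQ\text{-a.s.},\qquad
\int\bar F\,\dd\QQ=\langle\mu,F\rangle,\quad\int\bar h\,\dd\QQ=R .
\end{equation}
We also use the following form of recurrence. For $D\in\mathcal S$, the frequency of visits to $D$ converges $\QQ$-a.s.\ to the conditional probability $\varphi$ of $\{X_1\in D\}$ given the invariant $\sigma$-algebra. This limit is a.s.\ positive on $\{X_1\in D\}$, because $\QQ(X_1\in D,\varphi=0)=\int_{\{\varphi=0\}}\varphi\,\dd\QQ=0$.

\subsection{Stitching and proof of Proposition~\ref{prop:lower}}
\begin{definition}
A set $D\in\mathcal S$ is \emph{$(b,c,\eta)$-good} if there is an $N$ such that
\[
\PP_x\big(\|\Sigma_n-nb\|\leq n\eta\big)\geq e^{-n(c+\eta)}\qquad\text{for all }x\in D\text{ and }n\geq N .
\]
\end{definition}

The next two lemmas turn a good set into another one by adding a piece of path in front of it. The first adds a piece of bounded length, and the second a piece of length proportional to $n$.

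\begin{lemma}\label{lem:short}
Let $D$ be $(b,c,\eta)$-good, let $\alpha$ be a finite measure with $\alpha G(D)>0$, and let $\eps>0$. Then some $(b,c,\eta+\eps)$-good set has positive $\alpha$-measure.
\end{lemma}
\begin{proof}
There are $m\geq0$ and $M<\infty$ such that $\Gamma=\{X_{m+1}\in D,\ \|\Sigma_m\|\leq M\}$ satisfies $\PP_\alpha(\Gamma)>0$. For some $\delta>0$, the set $D'=\{x\ |\ \PP_x(\Gamma)\geq\delta\}$ therefore has positive $\alpha$-measure. By the Markov property and \eqref{eq:add}, for $n\geq N+m$ and $x\in D'$,
\[
\PP_x\big(\|\Sigma_n-nb\|\leq M+C+m\|b\|+n\eta\big)\geq\delta e^{-(n-m)(c+\eta)} .
\]
Since $m$, $M$ and $\delta$ do not depend on $n$ or $x$, the set $D'$ is $(b,c,\eta+\eps)$-good.
\end{proof}

\begin{lemma}\label{lem:long}
Let $(a,h)$ belong to the support of the law of $(\bar F,\bar h)$ under $\QQ$, and let $\eps>0$. Set
\begin{equation}\label{eq:alpha}
\Omega=\{\|\bar F-a\|<\eps,\ |\bar h-h|<\eps\},\qquad\alpha(\cdot)=\QQ(\Omega\cap\{X_1\in\cdot\}).
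\end{equation}
\begin{enumerate}
\item Some $(a,h,2\eps)$-good set has positive $\alpha$-measure.
\item Let $D$ be $(b,c,\eta)$-good with $\alpha(D)>0$, and let $w\in(0,1)$. Then some set of positive $\alpha$-measure is $\big(wa+(1-w)b,\ wh+(1-w)c,\ \eta+2\eps\big)$-good.
\end{enumerate}
\end{lemma}
\begin{proof}
In case~1, put $D=S$, $w=1$ and $\theta=0$; then $\alpha(D)=\QQ(\Omega)>0$. In case~2, choose $\theta\in(0,w)$ with $\theta(\|b\|+|c|)\leq\eps/2$. Define
\[
\Gamma_{n,m}=\big\{X_{m+1}\in D,\ \|\Sigma_m-wna\|\leq wn\eps,\ Z_m\leq e^{wn(h+\eps)}\big\},\qquad
\Gamma^N=\bigcap_{n\geq N}\ \bigcup_{(w-\theta)n\leq m\leq wn}\Gamma_{n,m}.
\]
On $\{X_1\in D\}$, let $m_n$ be the largest $m\leq wn$ with $X_{m+1}\in D$. The visits to $D$ have a positive limiting frequency, so $m_n/n\to w$ $\QQ$-a.s.\ on this event. In case~1, $m_n=n$. By \eqref{eq:birk}, $\QQ$-almost every path in $\Omega\cap\{X_1\in D\}$ therefore belongs to some $\Gamma^N$. Fix $N$ with $\QQ(\Omega\cap\Gamma^N)>0$.

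The event $\Gamma^N\cap\{\QQ_{X_1}(\Gamma^N)=0\}$ is $\QQ$-null. Hence, for some $\delta>0$, the set
\[
D'=\{x\ |\ \QQ_x(\Gamma^N)\geq\delta\}
\]
has positive $\alpha$-measure. Let $x\in D'$ and $n\geq N$. There is an integer $m\in[(w-\theta)n,wn]$, depending on $x$ and $n$, with $\QQ_x(\Gamma_{n,m})\geq\delta/(n+1)$. The bound on $Z_m$ gives
\[
\PP_x(\Gamma_{n,m})\geq\frac\delta{n+1}e^{-wn(h+\eps)} .
\]
In case~1 we have $m=n$, and this shows that $D'$ is $(a,h,2\eps)$-good.

In case~2 we have $(1-w)n\leq n-m\leq(1-w+\theta)n$. For $n$ large, uniformly in $x\in D'$, we may therefore use the goodness of $D$ from time $m+1$ on. By the Markov property and \eqref{eq:add}, the event
\[
\big\|\Sigma_n-n(wa+(1-w)b)\big\|\leq n\eps+C+n\eta+\theta n\|b\|
\]
has $\PP_x$-probability at least
\[
\frac\delta{n+1}e^{-wn(h+\eps)-(n-m)(c+\eta)}\geq\frac\delta{n+1}e^{-n(wh+(1-w)c+\eta+\eps+\theta|c|)} .
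\]
By the choice of $\theta$, the set $D'$ is good with the stated parameters.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $0<\gamma<\eps_0/3$. The mean of $(\bar F,\bar h)$ lies in the closed convex hull of the support of its law. So there are points $(a_i,h_i)$ of this support and weights $w_i>0$, $1\leq i\leq r$, with $\sum_iw_i=1$ and
\[
\Big\|\sum_iw_ia_i-\langle\mu,F\rangle\Big\|<\gamma,\qquad\Big|\sum_iw_ih_i-R\Big|<\gamma .
\]
Put $\eps=\gamma/(3r)$, and let $\alpha_i$ be the measure \eqref{eq:alpha} associated with $(a_i,h_i)$. Since $\alpha_i\leq\mu^{(1)}$, each $\alpha_i$ has the same null sets as a restriction of $\mu^{(1)}$. By admissibility, any two of the $\alpha_i$ are comparable. By transitivity, we can relabel them so that
\[
\beta\leadsto\alpha_1\leadsto\alpha_2\leadsto\dots\leadsto\alpha_r .
\]
Let $t_i=w_i+\dots+w_r$ and $(b_i,c_i)=t_i^{-1}\sum_{j\geq i}w_j(a_j,h_j)$. We show by downward induction on $i$ that there is a $\big(b_i,c_i,(3(r-i)+2)\eps\big)$-good set $D_i$ with $\alpha_i(D_i)>0$.

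For $i=r$, this is case~1 of Lemma~\ref{lem:long}. Suppose that $D_{i+1}$ has been found. Since $\alpha_i\leadsto\alpha_{i+1}$, we have $\alpha_iG(D_{i+1})>0$. Lemma~\ref{lem:short} gives a $(b_{i+1},c_{i+1},3(r-i)\eps)$-good set of positive $\alpha_i$-measure. Case~2 of Lemma~\ref{lem:long}, with $w=w_i/t_i$, then gives $D_i$.

Finally $\beta G(D_1)>0$, so Lemma~\ref{lem:short} gives a $(b_1,c_1,\gamma)$-good set $D_0$ with $\beta(D_0)>0$. For large $n$, it follows that
\[
\PP\big(\|\Sigma_n/n-\langle\mu,F\rangle\|<2\gamma\big)\geq\beta(D_0)e^{-n(R+2\gamma)} .
\]
As $n\langle L_n^{(k)},F\rangle=\Sigma_{n+k-2}$, the limit inferior in the statement is at least $-R-2\gamma$. We conclude by letting $\gamma\to0$.
\end{proof}

\section{Identification of the rate function}\label{sec:id}
The following identity is classical on Polish spaces \cite{DV3,RS}. We include a proof that uses no topology on $S$. It relies on the variational formula $H(\mu|\pi)=\sup_V\big(\langle\mu,V\rangle-\log\langle\pi,e^V\rangle\big)$, over bounded measurable $V$, which is valid on any measurable space.

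\begin{proposition}\label{prop:id}
For all $k$, we have $J^{(k)}=R^{(k)}$ on $\Pc(S^k)$.
\end{proposition}
\begin{proof}
It is enough to treat finite $k$.

\emph{The case $k\geq2$.} For $V\in\Bc_k$ and $u\in S^{k-1}$, let
\[
\widehat V(u)=\log\int p(u_{k-1},\dd y)e^{V(u,y)},
\]
so that $\log P_ke^V(x)=\widehat V(x_2,\dots,x_k)$. If $V(x)=t\phi(x_1,\dots,x_{k-1})$ with $t\in\R$, then
\begin{equation}\label{eq:bal}
V(x)-\log P_ke^V(x)=t\big(\phi(x_1,\dots,x_{k-1})-\phi(x_2,\dots,x_k)\big).
\end{equation}
Hence $J^{(k)}(\mu)=\infty$ unless $\mu$ is balanced. For balanced $\mu$, put $\pi=\mu^{(k-1)}\otimes p$. Then
\[
J^{(k)}(\mu)=\sup_V\big(\langle\mu,V\rangle-\langle\mu^{(k-1)},\widehat V\rangle\big).
\]
By Jensen's inequality, $\langle\mu^{(k-1)},\widehat V\rangle\leq\log\langle\pi,e^V\rangle$, so $J^{(k)}(\mu)\geq H(\mu|\pi)$. Conversely, $W(u,y)=V(u,y)-\widehat V(u)$ satisfies $\langle\pi,e^W\rangle=1$, so $\langle\mu,W\rangle\leq H(\mu|\pi)$.

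\emph{The case $k=1$.} Let $\pi=\mu\otimes p$, and let $\mathcal M$ be the set of $\nu\in\Pc(S^2)$ with first marginal $\mu$. On the space of finite signed measures on $S$, with the topology induced by $\Bc_1$, define
\[
\Phi(\gamma)=\inf\{H(\nu|\pi)\ |\ \nu\in\mathcal M\text{ has second marginal }\gamma\}.
\]
This function is convex and nonnegative, $\Phi(\mu p)=0$, and $\Phi(\mu)=R^{(1)}(\mu)$.

The densities of the measures in $\{\nu\in\mathcal M\ |\ H(\nu|\pi)\leq c\}$ form a closed, convex and uniformly integrable subset of $L^1(\pi)$. By the Dunford--Pettis theorem, this set of measures is $\tau$-compact. Its image under the second marginal map is then compact, and $\Phi$ is lower semicontinuous.

For $V\in\Bc_1$, let $W(x,y)=V(y)-\log pe^V(x)$. Then $\langle\nu,W\rangle\leq H(\nu|\pi)$ on $\mathcal M$, with equality at $e^W\pi\in\mathcal M$. Hence the convex conjugate of $\Phi$ is $\Phi^*(V)=\langle\mu,\log pe^V\rangle$. The Fenchel--Moreau theorem gives $\Phi(\mu)=\Phi^{**}(\mu)=J^{(1)}(\mu)$.
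\end{proof}

\section{Weak LDP in the weak topology}\label{sec:weak}
\subsection{Finitely additive measures}
In this subsection $S$ is arbitrary. Let $\Ph_k$ be the set of linear forms $\nu$ on $\Bc_k$ with $\inf V\leq\langle\nu,V\rangle\leq\sup V$ for all $V$. It is compact for pointwise convergence, and it contains $\Pc(S^k)$, with the $\tau$-topology, as a subspace. We write $\nu(A)=\langle\nu,\mathbf 1_A\rangle$. For finite $k$, a form $\nu$ belongs to $\Pc(S^k)$ if and only if $\nu(A_j)\to0$ whenever $A_j\downarrow\emptyset$.

Marginals, basic sets and the function $\os$ are defined on $\Ph_k$ by the same formulas as before. The function $\os$ is upper semicontinuous, and $\os(\nu^{(j)})\geq\os(\nu)$. Inequality \eqref{eq:dv} holds on $\Ph_k$ with the same proof.

\begin{lemma}\label{lem:cover}
Let $c\in\R$, and let $\Kc\subseteq\Ph_k$ be a compact set on which $\os<-c$. Then $\Kc$ is contained in a finite union $\Uc$ of basic sets with $\limsup_n\frac1n\log\PP(L_n^{(k)}\in\Uc)<-c$.
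\end{lemma}
\begin{proof}
Each point of $\Kc$ lies in a basic set satisfying this bound. Take a finite subcover.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $\nu\in\Ph_k$ satisfy $\os(\nu)>-\infty$ and $\nu^{(1)}\in\Pc(S)$. Then $\nu\in\Pc(S^k)$.
\end{lemma}
\begin{proof}
Let $c=-\os(\nu)$. Let $j$ be finite with $2\leq j\leq k$, and assume that $\nu^{(j-1)}\in\Pc(S^{j-1})$. By \eqref{eq:dv} and \eqref{eq:bal}, the form $\nu^{(j)}$ is balanced, so \eqref{eq:dv} gives
\[
\langle\nu^{(j)},V\rangle\leq c+\langle\nu^{(j-1)},\widehat V\rangle,\qquad V\in\Bc_j .
\]
Take $V_l=t\mathbf 1_{A_l}$, with $t>0$ and $A_l\downarrow\emptyset$. Then $\widehat V_l\downarrow0$ pointwise, so $\lim_l\nu^{(j)}(A_l)\leq c/t$ by dominated convergence. Letting $t\to\infty$ shows that $\nu^{(j)}\in\Pc(S^j)$. By induction, this settles the case $k<\infty$.

If $k=\infty$, then $R^{(j)}(\nu^{(j)})=J^{(j)}(\nu^{(j)})\leq c$ for all $j$. As in Section~\ref{sec:tilt}, $\nu^{(j)}$ is obtained from $\nu^{(j-1)}$ by a probability kernel. The Ionescu-Tulcea theorem provides a measure on $S^\infty$ with these marginals.
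\end{proof}

\subsection{Proof of Theorem~\ref{thm:weak}}
\begin{lemma}\label{lem:L}
Assume {\bf(L)} on $O$, and let $\nu\in\Ph_1$ satisfy $\os(\nu)>-\infty$. Suppose that $\nu(O_j)\to1$ for every increasing sequence of open sets $O_j$ covering $O$. Then $\nu\in\Pc(S)$.
\end{lemma}
\begin{proof}
Let $c=-\os(\nu)$. Let $U$ and $m$ be as in {\bf(L)}, let $A_j\subseteq U$ decrease to $\emptyset$, and put $h_j=p^m(\cdot,A_j)$.

For $\eta>0$, the interiors $O_j$ of the sets $\{h_j<\eta\}$ increase. They cover $O$, for otherwise some sequence $(x_j)$ converging to a point of $O$ would satisfy $h_j(x_j)\geq\eta$. Since $\langle\nu,h_j\rangle\leq\eta+1-\nu(O_j)$ and $\eta$ is arbitrary, $\langle\nu,h_j\rangle\to0$.

Let $t>0$ and $u=\exp(t\mathbf 1_{A_j})$. Adding the inequalities \eqref{eq:dv} for $V=\log p^lu$, $0\leq l<m$, we get
\[
t\nu(A_j)\leq mc+\langle\nu,\log p^mu\rangle\leq mc+e^t\langle\nu,h_j\rangle .
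\]
Letting $j\to\infty$ and then $t\to\infty$ gives $\nu(A_j)\to0$.

By separability, countably many such sets $U_1,U_2,\dots$ cover $O$. For an arbitrary sequence $A_j\downarrow\emptyset$,
\[
\nu(A_j)\leq\sum_{i\leq l}\nu(A_j\cap U_i)+1-\nu(U_1\cup\dots\cup U_l).
\]
The right-hand side tends to $0$ as $j\to\infty$ and then $l\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
The weak topology is coarser than the $\tau$-topology, so $\us_w\geq\us=-I^{(k)}$ everywhere.

Let $\mu^{(1)}(O)=1$ and let $c<I^{(k)}(\mu)$ be real. Let $\Kc$ be the compact set of all $\nu\in\Ph_k$ that agree with $\mu$ on the continuous functions of $\Bc_k$. The indicator of an open set $O'\subseteq S$ is an increasing limit of bounded continuous functions, so $\nu^{(1)}(O')\geq\mu^{(1)}(O')$ for $\nu\in\Kc$. If $\nu\in\Kc$ and $\os(\nu)>-\infty$, Lemmas~\ref{lem:L} and~\ref{lem:lift} therefore show that $\nu\in\Pc(S^k)$, and so $\nu=\mu$. By Theorem~\ref{thm:main}, we conclude that $\os<-c$ on $\Kc$.

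Let $\Uc\supseteq\Kc$ be the open set given by Lemma~\ref{lem:cover}. The set $\Kc$ is the intersection of the directed family of compact sets
\[
\{\nu\in\Ph_k\ |\ |\langle\nu-\mu,V_i\rangle|\leq\eps,\ 1\leq i\leq d\},\qquad V_i\in\Bc_k\text{ continuous},\ \eps>0 .
\]
One of them is therefore contained in $\Uc$. This gives $\os_w(\mu)\leq-c$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
Suppose that $p^m$ is strong Feller, and let $x_j\to x$ and $A_j\downarrow\emptyset$. For every $l$, we have $\limsup_jp^m(x_j,A_j)\leq\lim_jp^m(x_j,A_l)=p^m(x,A_l)$, and the last quantity tends to $0$ as $l\to\infty$. So {\bf(L)} holds with $U=S$.

If $\rho$ is locally bounded, take $m=1$ and let $U$ be a ball. If $\rho$ is lower semicontinuous, then by Fatou's lemma so are $p(\cdot,A)$ and $p(\cdot,S\setminus A)$, for every Borel set $A$. Their sum is $1$, so both are continuous and $p$ is strong Feller. The last assertion is proved in Appendix~\ref{app:adm}.
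\end{proof}

\section{The full LDP}\label{sec:full}
We treat the two topologies of Theorem~\ref{thm:full} together. A subset of $S$ is called \emph{regular} if it is measurable, in the case of the $\tau$-topology, and if it is closed, in the case of the weak topology. In both cases, $\{\nu\in\Pc(S^k)\ |\ \nu^{(1)}(A)\geq\eps\}$ is closed when $A$ is regular.

The lower bound always holds with $I^{(k)}$. If the full LDP holds with some $I'$, then $I'\geq I^{(k)}$ by the local LDP, so it also holds with $I^{(k)}$.

\begin{lemma}\label{lem:E}
The following are equivalent: {\rm(i)} $\beta$ satisfies {\bf(E)}; {\rm(ii)} $\beta$ satisfies {\bf(E)} for regular sets $A_j$; {\rm(iii)} every $\nu\in\Ph_1$ with $\os(\nu)>-\infty$ belongs to $\Pc(S)$.
\end{lemma}
\begin{proof}
Clearly (i) implies (ii). Assume (ii), and let $A_j\downarrow\emptyset$ be regular. If $\nu(A_j)>\eps$ for all $j$, then each set $\{\nu'\ |\ \nu'(A_j)>\eps\}$ is a neighborhood of $\nu$, so $\os(\nu)=-\infty$. Thus $\os(\nu)>-\infty$ forces $\nu(A_j)\to0$. This is (iii) for the $\tau$-topology. For the weak topology, (iii) follows by Lemma~\ref{lem:L}.

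If (i) fails for some $(A_j)$ and $\eps$, then by Lemma~\ref{lem:cover} there is a $c<\infty$ such that the decreasing compact sets $\{\nu\in\Ph_1\ |\ \nu(A_j)\geq\eps,\ \os(\nu)\geq-c\}$ are all nonempty. A point of their intersection contradicts (iii).
\end{proof}

\begin{proof}[Proof of Part~1 of Theorem~\ref{thm:full}]
Assume {\bf(E)}. By Lemmas~\ref{lem:E} and~\ref{lem:lift}, $\os=-\infty$ on $\Ph_k\setminus\Pc(S^k)$. Hence $\{I^{(k)}\leq c\}=\{\nu\in\Ph_k\ |\ \os(\nu)\geq-c\}$, and this set is $\tau$-compact. Let $\Fc\subseteq\Pc(S^k)$ be $\tau$-closed and let $c<\inf_\Fc I^{(k)}$. Then $\os<-c$ on the closure of $\Fc$ in $\Ph_k$, and Lemma~\ref{lem:cover} gives the upper bound. Goodness and the upper bound pass to the coarser weak topology.

Conversely, assume the full LDP with a good rate function $I'$, and let $A_j\downarrow\emptyset$ be regular. The closed sets $\Fc_j=\{\nu\ |\ \nu^{(1)}(A_j)\geq\eps\}$ decrease to $\emptyset$, so each level set of $I'$ misses one of them. Thus $\inf_{\Fc_j}I'\to\infty$, and the upper bound gives (ii) of Lemma~\ref{lem:E}.
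\end{proof}

Part~2 uses the fact that $L_n^{(2)}$ is not exactly balanced unless $X_{n+1}=X_1$. If mass escapes at a finite exponential cost, such measures can be collected into a closed set on which the rate function is infinite. Counterexamples in this spirit appear in \cite{BJV}.

\begin{proof}[Proof of Part~2 of Theorem~\ref{thm:full}]
The diagonal of $S^2$ is measurable, and hence so is $\ell(x)=p(x,S\setminus\{x\})$. We have $\Sabs=\{\ell=0\}$. Let $\beta'=\beta|_{S\setminus\Sabs}$.

\emph{Sufficiency.} We have $\PP=\PP_{\beta'}+\sum_{x\in\Sabs}\beta(\{x\})\PP_x$. Let $\Fc$ be closed. If $\beta'\neq0$, Part~1 applies to the normalization of $\beta'$. The resulting rate function is at least $I^{(k)}$, because a measure admissible for $\beta'$ is admissible for $\beta$. So the term $\PP_{\beta'}$ obeys the upper bound.

Now let $x\in\Sabs$ with $\beta(\{x\})>0$. Under $\PP_x$, the measure $L_n^{(k)}$ is the Dirac mass at $(x,x,\dots)$, at which $I^{(k)}$ vanishes. If $\Fc$ contains one of these Dirac masses, the upper bound is trivial. If it contains none, the sum over $x$ contributes nothing.

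\emph{Necessity.} Assume the full LDP. Pulling closed sets back by the continuous map $\nu\mapsto\nu^{(2)}$, we obtain
\begin{equation}\label{eq:star}
\lim_{n\to\infty}\frac1n\log\PP(L_n^{(2)}\in\Fc)=-\infty\quad\text{if $\Fc\subseteq\Pc(S^2)$ is closed and contains no balanced measure.}
\end{equation}
In the case of the weak topology, we also use the following observation:
\begin{equation}\label{eq:noacc}
\text{no convergent sequence of distinct points $x_j$ satisfies $\ell(x_j)\to0$.}
\end{equation}
Indeed, let $U$ and $m$ be given by {\bf(L)} at the limit point, and let $A_j=U\cap\{x_i\ |\ i\geq j\}$. Then $A_j\downarrow\emptyset$, while $p^m(x_j,A_j)\geq(1-\ell(x_j))^m$ for large $j$.

\emph{Step 1. The measure $\beta|_{\Sabs}$ is carried by a countable set.} For the weak topology, $\Sabs$ is itself countable, by \eqref{eq:noacc} and separability. For the $\tau$-topology, let $N$ be the set $\Sabs$ with the countably many points $x$ such that $\beta G(\{x\})>0$ removed. By our assumption on $\mathcal S$, the set $\{\delta_x\ |\ x\in N\}$ consists exactly of the $\{0,1\}$-valued measures that give mass $1$ to $N$. It is therefore $\tau$-closed. It contains no admissible measure, and $L_n^{(1)}$ belongs to it with probability at least $\beta(N)$. The upper bound forces $\beta(N)=0$.

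\emph{Step 2.} Suppose that $\beta'$ does not satisfy {\bf(E)}. We claim that there are regular sets $A_j\downarrow\emptyset$, constants $\eps>0$ and $c<\infty$, and integers $n_j\to\infty$ such that
\begin{equation}\label{eq:escape}
\PP\big(L_{n_j}^{(1)}(A_j)\geq\eps,\ X_{n_j+1}\neq X_1\big)\geq e^{-cn_j}\qquad\text{for all }j .
\end{equation}
Let $N_j=\{0<\ell\leq1/(j+1)\}$, so that $N_j\downarrow\emptyset$.

Assume first that $\beta(N_j)>0$ for all $j$. For the $\tau$-topology take $A_j=N_j$. For the weak topology take the closure of $N_j$; these closures decrease to $\emptyset$ by \eqref{eq:noacc}. For $n$ large, depending on $j$,
\[
\PP(X_1=\dots=X_n\in N_j,\ X_{n+1}\neq X_1)=\int_{N_j}(1-\ell)^{n-1}\ell\,\dd\beta\geq2^{-n}\int_{N_j}\ell\,\dd\beta\geq4^{-n},
\]
which gives \eqref{eq:escape}.

Otherwise, $\ell\geq\eta$ holds $\beta'$-almost everywhere for some $\eta>0$. By Lemma~\ref{lem:E} applied to the normalization of $\beta'$, there are regular sets $A_j\downarrow\emptyset$ and constants $\eps',c'$ such that, for each $j$,
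\[
\PP_{\beta'}(L_n^{(1)}(A_j)\geq\eps')\geq e^{-c'n}\qquad\text{for infinitely many }n .
\]
Take such an $n\geq j$. If at least half of this probability comes from $\{X_{n+1}\neq X_1\}$, put $n_j=n$. If not, at least half comes from $\{X_{n+1}=X_1\}$. On that event, $X_{n+2}\neq X_1$ with conditional probability at least $\eta$, and $L_{n+1}^{(1)}(A_j)\geq\eps'/2$; we then put $n_j=n+1$. In both cases \eqref{eq:escape} holds, with $\eps=\eps'/2$ and a constant $c$ independent of $j$.

\emph{Step 3.} Let $(\phi_l)$ be a sequence in $\Bc_1$ that separates points, with each $\phi_l$ continuous in the case of the weak topology. For each $j$, choose $l_j$ so large that \eqref{eq:escape} remains true, up to a factor $1/2$, when the condition $X_{n_j+1}\neq X_1$ is replaced by $\max_{l\leq l_j}|\phi_l(X_1)-\phi_l(X_{n_j+1})|\geq1/l_j$. Define the closed sets
\[
\Fc_j=\Big\{\nu\in\Pc(S^2)\ \Big|\ \nu^{(1)}(A_j)\geq\eps,\ \max_{l\leq l_j}\Big|\int(\phi_l(x)-\phi_l(y))\,\nu(\dd x,\dd y)\Big|\geq\frac1{l_jn_j}\Big\}.
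\]
For $\nu=L_n^{(2)}$ the integral equals $(\phi_l(X_1)-\phi_l(X_{n+1}))/n$. Hence $\PP(L_{n_j}^{(2)}\in\Fc_j)\geq\frac12e^{-cn_j}$.

Every $\nu\in\Pc(S^2)$ belongs to one of the open sets $\{\nu'\ |\ \nu'^{(1)}(A_j)<\eps\}$, and this set meets no $\Fc_i$ with $i\geq j$. So the family $(\Fc_j)$ is locally finite, and its union is closed. The union contains no balanced measure, which contradicts \eqref{eq:star}. Thus $\beta'$ satisfies {\bf(E)}.
\end{proof}

\appendix
\section{Admissible measures}\label{app:adm}
Let $S$ be countable and discrete. Definition~\ref{def:adm} then says that every point of the support of $\mu$ is reachable from $\beta$, and that of any two distinct such points one is reachable from the other. The definition in \cite{D25} also asks that the measure be carried by the irreducible classes. The resulting rate functions are the same, since the rate function of a weak LDP on a Polish space is unique.

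We now prove the last assertion of Corollary~\ref{cor:weak}. The assumptions of \cite[Sections~1.1--1.3]{D26} provide countably many disjoint open sets $C_j\subseteq\R^d$, with union $C$, a partial order $i\leadsto j$ on their indices, and a relation $\beta\leadsto j$. We use only the following consequences of those assumptions.
\begin{itemize}
\item[(a)] Let $x\in C_i$. If $i\leadsto j$ then $\Leb|_{C_j}\ll G(x,\cdot)$, and otherwise $G(x,C_j)=0$. The same holds for $\beta G$ and the relation $\beta\leadsto j$.
\item[(b)] (Pseudo-uniformity.) Let $\beta\leadsto i\leadsto j$, let $K_i\subseteq C_i$ and $K_j\subseteq C_j$ be compact, and let $x_0\in K_i$. There is a constant $c$ such that $p(x,A)\leq c\,G(x_0,A)$ for all $x\in K_i$ and all Borel sets $A\subseteq K_j$.
\item[(c)] $\Leb(\partial C)=0$.
\item[(d)] $\os_w(\mu)=-\infty$ whenever $\mu(C)<1$.
\end{itemize}
In \cite{D26}, a measure $\mu$ is admissible if $\mu\ll\Leb$, $\mu(\overline C)=1$, and the classes charged by $\mu$ are reachable from $\beta$ and totally ordered.

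Let $O=\bigcup_{\beta\leadsto j}C_j$. Condition {\bf(L)} holds on $O$, with $m=1$ and $U$ a ball whose closure lies in one class $C_j$. Indeed, let $x_l\to x_0\in C_i\subseteq O$, and let $A_l\subseteq U$ decrease to $\emptyset$. For large $l$, either $p(x_l,A_l)=0$ by (a), or $p(x_l,A_l)\leq c\,G(x_0,A_l)$ by (b). So Theorem~\ref{thm:weak} applies to every $\mu$ with $\mu(O)=1$.

If $\mu(O)<1$, then either $\mu(C)<1$, or $\mu$ charges an open class that the chain almost surely never visits. In both cases $\os_w(\mu)=-\infty$, and then $I^{(1)}(\mu)=\infty$ because $\us_w\geq-I^{(1)}$. The local LDP in the weak topology thus holds with rate function $I^{(1)}$. Note that (c) has not been used so far.

Finally, let $\mu$ be admissible in the sense of \cite{D26}. By (c) we have $\mu(C)=1$, and by (a) we have $\beta\leadsto\mu$. If $\mu|_A\not\leadsto\mu|_B$, then by (a) some class charged by $\mu|_B$ is reachable from no class charged by $\mu|_A$. If also $\mu|_B\not\leadsto\mu|_A$, we obtain two incomparable classes charged by $\mu$, which is excluded. Hence $\mu\in\Ac^{(1)}$ and $I^{(1)}(\mu)=J^{(1)}(\mu)$. \qed

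\section{Examples and counterexamples}
\begin{example}[A Feller chain with no weak LDP in the weak topology]\label{ex:feller}
Let $S=(\{0\}\cup\{1/n\ |\ n\geq1\})\times\{0,1\}$, a countable compact subset of $\R^2$. The states $(0,\sigma)$ are absorbing. From $(1/n,\sigma)$ the chain moves to $(1/(n+1),\sigma)$, with one exception: if $\sigma=0$ and $n=4^j$ with $j\geq1$, the second coordinate switches to $1$ with probability $2^{-j}$. This kernel is Feller, since the switching probabilities tend to $0$. Let $X_1=(1,0)$.

The function $\psi(\nu)=\nu(\{\sigma=0\})$ is weakly continuous. The switch occurs at step $4^j$ with probability at least $2^{-j-2}$, and in that case $\psi(L_n^{(1)})=1/2$ for $n=2\cdot4^j$. Under a weak LDP, the rate function would therefore have infimum $0$ on the compact set $\{\psi=1/2\}$. The lower bound would then give $\PP(1/3<\psi(L_n^{(1)})<2/3)>0$ for all large $n$. But for $n=4^j$, the value $\psi(L_n^{(1)})$ is either $1$ or at most $1/4$. So the strong Feller property in Corollary~\ref{cor:weak} cannot be weakened to the Feller property.
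\end{example}

\begin{example}[Admissibility without classes]
On $\R/\mathbb Z$, let $p(x,\cdot)=\frac12\delta_x+\frac12\delta_{x+\theta}$ with $\theta$ irrational, and let $\beta=\Leb$. Every communicating class is a single point, and the measures $p(x,\cdot)$ have no common $\sigma$-finite dominating measure. By ergodicity of the rotation, the admissible measures are exactly those of the form $\mu=f\,\Leb$. A balanced measure $\nu\ll\mu\otimes p$ with $\nu^{(1)}=\mu$ gives the jumps $x\to x+\theta$ a rotation-invariant density, hence a constant one. If $\operatorname{ess\,inf}f=0$, this constant is $0$, and Theorem~\ref{thm:main} gives $I^{(1)}(\mu)=\log2$.
\end{example}

\begin{example}[Level 2 is different]\label{ex:level2}
Let $S=\N\times\{0,1\}$ be discrete, let $u_i$ be the uniform measure on $\{i\}\times\{0,1\}$, and take $p((i,\sigma),\cdot)=u_i$ and $\beta=\sum_i2^{-i}u_i$. There is no absorbing state, and {\bf(E)} fails for $A_j=\{i\geq j\}$. By Theorem~\ref{thm:full}, the full LDP fails for every $k\geq2$.

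For $k=1$, condition on the first coordinate being $i$. Then $L_n^{(1)}$ takes $n+1$ values $\mu$, each with probability at most $e^{-nH(\mu|u_i)}$. Moreover $I^{(1)}(\mu)\leq R^{(2)}(\mu\otimes\mu)=H(\mu|u_i)$. Hence $\PP(L_n^{(1)}\in\Fc)\leq(n+1)\exp(-n\inf_\Fc I^{(1)})$ for every set $\Fc$, and the full level-2 LDP holds.
\end{example}

\end{document}
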